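# Exact Specification Theories for Arbitrary Trace Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fahrenberg's generic approach to quantitative verification derives distances between systems and specifications from a distance between traces. Its specification theory needs a recursively given trace distance, is built on bisimulation, and loses quantitative information under conjunction. We remove these restrictions. For every trace distance and every branching distance of the spectrum, we construct a theory in which disjunction, conjunction and quotient satisfy exact equations for the refinement distance. Our one hypothesis, that synchronization is nonexpansive, is necessary. The operations preserve finiteness of state spaces and use no subset construction on states. For the usual point-wise, discounted and limit-average distances, the theory can be made effective. We also show that every trace distance has a fixed-point characterization on finitely branching systems, and determine when finite branching can be dropped. Finally, no exact theory for bisimulation that contains the acceptance automata can be both semantically complete and computable.

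## 1 Introduction

Our subject is the algebra of quantitative specifications. Once refinement is measured by a distance, each law of a specification theory becomes a statement about numbers. We ask when all these laws can hold without loss.

### 1.1 Motivation

In Fahrenberg's thesis [7], a trace distance is part of the input to a verification problem. Games lift it to a spectrum of system distances (Chapter 5), and fixed-point equations lift it to a refinement distance $D$ between specifications (Chapters 7 and 9). For compositional design one would like to have

$$D(\mathcal S,\mathcal T\wedge\mathcal U)=\max\big(D(\mathcal S,\mathcal T),D(\mathcal S,\mathcal U)\big),\qquad D(\mathcal S\|\mathcal T,\mathcal U)=D(\mathcal T,\mathcal U/\mathcal S).$$

The first equation lets two requirements be merged without changing how far a design is from meeting them. The second passes a tolerance for a whole system on to a missing component.

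The thesis obtains only "$\ge$" in the first equation [7, §9.4.4], and shows that weighted modal transition systems have no robust conjunction [7, §6.4]. It states the second equation for acceptance automata [7, §9.4.5]. That statement needs correction: by Proposition 17 below, no acceptance automaton is an exact quotient of the weight interval $[0,0]$ by $[0,1]$. How to carry residuated lattices and characteristic formulae over to distances is left open in [7, §1.4.1].

In both failures, a construction deletes requirements that cannot be met exactly, and so forgets how nearly they can be met. For conjunction there is an obvious remedy, which is to keep both operands. The difficulty is to close the resulting class under composition and quotient while remaining finite-state.

### 1.2 Related Work

The closest results are those of [7], which builds on [3, 8, 10]. The survey [9] describes Boolean specification theories as residuated lattices. Its Table 1 records neither logical nor structural operations for the theories that cover van Glabbeek's spectrum beyond bisimilarity.

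We borrow several ideas.

- Our refinement is a form of alternating simulation [1, 11]. Alternating simulation distances for interfaces are studied in [4].
- A quotient with product state space appears in partial model checking [2], also with weights [17], where the divisor is a process. Hyvernat [13] shows that Boolean alternating simulations are monoidal closed under synchronous product. His linear arrow is the nearest relative of our quotient.
- Lemma 3 is the Yoneda embedding for Lawvere's metric spaces [15], with Day's convolution [5].
- The lattice in Section 5 is akin to the universal graphs used for games [19].
- The reduction in Section 7 uses hidden information as in [20, 21].

The recent papers [12, 18] concern logical characterizations of distances and approximate acceptance, rather than the algebra of specifications.

### 1.3 Contributions

1. **Exactness (Theorem 12).** For any trace distance and any branching distance, an exact specification theory exists if and only if synchronization is nonexpansive. It is realized by alternating acceptance automata, whose finite-state members are closed under all operations. This gives an answer to the question in [7, §1.4.1].
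2. **Recursion (Theorem 13).** The fixed-point characterization of branching distances holds for every trace distance, over one fixed lattice. Finite branching can be dropped precisely when the trace distance is determined by finite prefixes.
3. **Computability (Theorem 16).** For the point-wise, discounted and limit-average distances over Presburger-definable labels, there is an exact theory with effective operations and computable distance.
4. **Optimality (Theorem 19).** One would also like refinement to be complete for the implementation semantics. For bisimulation, this is incompatible with computability, whatever the trace distance, as soon as any two labels synchronize.

## 2 Traces, Games, and Exact Theories

We fix the setting, define exactness, and prepare the quantities that our specifications will carry. Distances take values in $[0,\infty]$, with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. A *hemimetric* vanishes on the diagonal and satisfies the triangle inequality.

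### 2.1 Trace distances

Fix a set $K$ of labels, a finite set $A$ of actions, and a surjection $\mathrm{act}:K\to A$. Traces are finite or infinite words over $K$. We write $K^w$ for the set of traces with action word $w$.

A *trace distance* is a hemimetric $d$ on traces which is $\infty$ between traces with different action words. For $|A|=1$ this is the notion of [7, §5.1]. We assume that cutting two traces of equal length at the same position does not increase their distance. This costs nothing: Player 1 may stop our games after any round, so replacing $d$ by its supremum over such cuts changes no game value.

A *synchronization* is a partial commutative and associative operation $\otimes$, on $K$ and on $A$. We require that $k\otimes l$ is defined iff $\mathrm{act}\,k\otimes\mathrm{act}\,l$ is, and that it then has this action. It extends letterwise to words of equal length. It is *nonexpansive* if

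$$d(\tau\otimes\sigma,\tau\otimes\sigma')\le d(\sigma,\sigma')$$

whenever both products are defined. This is the trace-level form of the condition $P(\bot,\alpha)=\alpha$ on the composition bound in [7, §9.4.5].

Let $d_0$ be a hemimetric on $K$ which is $\infty$ between different actions, and let $0<\lambda<1$. The three *local* distances, called point-wise, discounted and limit-average, are

$$\sup_j d_0(\sigma_j,\tau_j),\qquad \sum_j\lambda^j d_0(\sigma_j,\tau_j),\qquad \limsup_n\frac1n\sum_{j<n}d_0(\sigma_j,\tau_j).$$

Each is $\infty$ if some term is. Otherwise the limit-average of finite traces is $0$. We use $\limsup$ because the $\liminf$ of [7] does not satisfy the triangle inequality. The two give the same values in finite games.

### 2.2 Branching distances

All our games are played in rounds. Player 1 may stop between rounds, and the play also stops when Player 1 cannot move. The payoff is computed from the completed rounds, except that it is $\infty$ if Player 2 cannot move. The *value* is the infimum, over strategies of Player 2, of the supremum of the resulting payoffs. For Borel payoffs this agrees with the sup-inf value of [7], by Borel determinacy [16]. We do not need determinacy elsewhere.

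A *model* is a finitely branching $K$-labeled transition system with an initial state. The product $I\|J$ has a transition $(i,j)\xrightarrow{k\otimes l}(i',j')$ whenever $i\xrightarrow{k}i'$, $j\xrightarrow{l}j'$ and $k\otimes l$ is defined.

A *discipline* is a finite set $\Gamma$ with an initial element $\gamma_0$ and partial maps $\mathrm{fw},\mathrm{bw}:\Gamma\rightharpoonup\Gamma$, such that $\mathrm{fw}^n(\gamma_0)$ is defined for all $n$. In the $\Gamma$-game on $I$ and $J$, at control state $\gamma$, Player 1 does one of the following:

- plays a transition of $I$ and moves the control to $\mathrm{fw}(\gamma)$, if this is defined;
- plays a transition of $J$ and moves the control to $\mathrm{bw}(\gamma)$, if this is defined.

Player 2 answers in the other model with the same action. The payoff is $d(\sigma,\tau)$, where $\sigma$ is the trace built in $I$ and $\tau$ the trace built in $J$. The value is denoted $d_\Gamma(I,J)$.

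Bisimulation distance uses one control state, with both maps defined. For $k$-nested simulation, $\Gamma=\{0,\dots,k-1\}$ counts changes of side. For $k$-nested ready simulation one adds a state $k$ at which neither map is defined. If $d$ is symmetric, a new initial state that leaves the first side to Player 1 gives the corresponding equivalence distances. These make up the branching half of the spectrum in [7, §5.5].

**Definition 1.** An *exact specification theory* for $d_\Gamma$ is a class of specifications with a hemimetric $D$, a map $\chi$ from models to specifications, constants $\bot,\top$, and operations $\vee,\wedge,\|,/$ that satisfy the laws below. We write $\mathcal S\equiv\mathcal T$ if $D(\mathcal S,\mathcal T)=D(\mathcal T,\mathcal S)=0$.

- **(E1)** $D(\chi I,\chi J)=d_\Gamma(I,J)$ and $\chi(I\|J)\equiv\chi I\|\chi J$.
- **(E2)** $D(\bot,\mathcal S)=D(\mathcal S,\top)=0$, and
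$$D(\mathcal S\vee\mathcal T,\mathcal U)=\max\big(D(\mathcal S,\mathcal U),D(\mathcal T,\mathcal U)\big),\qquad D(\mathcal S,\mathcal T\wedge\mathcal U)=\max\big(D(\mathcal S,\mathcal T),D(\mathcal S,\mathcal U)\big).$$
- **(E3)** $D(\chi I,\mathcal S\vee\mathcal T)=\min\big(D(\chi I,\mathcal S),D(\chi I,\mathcal T)\big)$, and $\wedge$ distributes over $\vee$ up to $\equiv$.
- **(E4)** $\|$ is commutative and associative up to $\equiv$, and $D(\mathcal S\|\mathcal T,\mathcal U)=D(\mathcal T,\mathcal U/\mathcal S)$.

We read $D(\chi I,\mathcal S)$ as the extent to which $I$ violates $\mathcal S$. By (E1), $\chi J$ is then a quantitative characteristic formula for $J$. At distance zero, the laws give a bounded distributive lattice with a residuated commutative product.

**Lemma 2.** *Every exact theory satisfies $D(\mathcal S\|\mathcal T,\mathcal S'\|\mathcal T')\le D(\mathcal S,\mathcal S')+D(\mathcal T,\mathcal T')$. If an exact theory exists, then $\otimes$ is nonexpansive.*

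*Proof.* Put $\mathcal Q=(\mathcal S\|\mathcal T')/\mathcal S$. By (E4), $D(\mathcal T',\mathcal Q)=0$, so

$$D(\mathcal S\|\mathcal T,\mathcal S\|\mathcal T')=D(\mathcal T,\mathcal Q)\le D(\mathcal T,\mathcal T').$$

Commutativity and the triangle inequality give the first claim.

Let $I_\sigma$ be the model consisting of one path with trace $\sigma$. If $\sigma$ and $\sigma'$ have the same action word, then $d_\Gamma(I_\sigma,I_{\sigma'})=d(\sigma,\sigma')$, since Player 1 can follow the whole path and prefixes cost no more. The reachable part of $I_\tau\|I_\sigma$ is $I_{\tau\otimes\sigma}$. The second claim now follows from the first and (E1). ∎

In the rest of this section, and in Sections 4 and 6, we assume that $\otimes$ is nonexpansive. Section 3 and Section 5 do not use $\otimes$.

### 2.3 Trace predicates

A *predicate* over an action word $w$ is a map $p:K^w\to[0,\infty]$ with $p(\sigma)\le d(\sigma,\tau)+p(\tau)$ for all $\sigma,\tau$. Each trace $\tau$ gives a predicate $\langle\tau\rangle=d(\cdot,\tau)$. For predicates over the same word, let $\delta(p,q)$ be the least $\varepsilon\in[0,\infty]$ with $q\le p+\varepsilon$. This is a hemimetric.

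Let $p,q,r$ be predicates over $w$, $w'$ and $w\otimes w'$, respectively. Define $p\otimes q$ over $w\otimes w'$, and $r/p$ over $w'$, by

$$(p\otimes q)(\sigma)=\inf_{\tau\in K^w,\ \tau'\in K^{w'}}\big(d(\sigma,\tau\otimes\tau')+p(\tau)+q(\tau')\big),$$

$$(r/p)(\sigma)=\min\{\varepsilon\in[0,\infty]\mid r(\tau\otimes\sigma)\le p(\tau)+\varepsilon\text{ for all }\tau\in K^w\}.$$

**Lemma 3.**

1. $\delta(\langle\sigma\rangle,\langle\tau\rangle)=d(\sigma,\tau)$.
2. *$p\otimes q$ and $r/p$ are predicates, and $\delta(p\otimes q,r)=\delta(q,r/p)$.*
3. *The product of predicates is commutative and associative, and $\langle\sigma\rangle\otimes\langle\tau\rangle=\langle\sigma\otimes\tau\rangle$.*

*Proof.* (1) For any predicate $q$, evaluation at $\sigma$ gives $\delta(\langle\sigma\rangle,q)\ge q(\sigma)$. The predicate inequality gives the converse.

(2) The triangle inequality makes $p\otimes q$ a predicate. For $r/p$, nonexpansiveness gives

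$$r(\tau\otimes\sigma)\le d(\sigma,\sigma')+r(\tau\otimes\sigma')\le p(\tau)+d(\sigma,\sigma')+(r/p)(\sigma').$$

Both $\delta(p\otimes q,r)\le\varepsilon$ and $\delta(q,r/p)\le\varepsilon$ are equivalent to

$$r(\tau\otimes\tau')\le p(\tau)+q(\tau')+\varepsilon\quad\text{for all }\tau,\tau'.$$

For the second, this is the definition. For the first, evaluate at $\tau\otimes\tau'$ in one direction, and use that $r$ is a predicate in the other.

(3) Commutativity is clear. Nonexpansiveness and the triangle inequality give

$$\inf_\upsilon\big(d(\sigma,\upsilon\otimes\tau')+d(\upsilon,\tau)\big)=d(\sigma,\tau\otimes\tau'),$$

with the infimum attained at $\upsilon=\tau$. Hence both bracketings of $p_1\otimes p_2\otimes p_3$ take at $\sigma$ the value $\inf\big(d(\sigma,\tau_1\otimes\tau_2\otimes\tau_3)+\sum_i p_i(\tau_i)\big)$. Two applications of the same identity give the last claim. ∎

## 3 Alternating Acceptance Automata

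We extend acceptance automata by letting a transition have several targets, all of which must be satisfied.

**Definition 4.** An *alternating acceptance automaton*, or simply *automaton*, $\mathcal S$ consists of the following data.

- A set $S$ of states, and a finite family $S^0$ of finite *initial sets* of states.
- For each state $s$, a finite set of *branches* leaving $s$. Each branch has an action and a target state.
- For each state $s$, a set $\mathrm{Tran}(s)$ of *modes*. A mode $M$ is a pair $(M^{\rm may},M^{\rm must})$ of sets of moves. A *move* is a pair $(a,X)$, where $a\in A$ and $X$ is a set of branches leaving $s$ with action $a$.
- For each *run* $\pi$, that is, each finite or infinite path of branches, a predicate $\mathrm{val}(\pi)$ over the action word of $\pi$.

The automaton is *finite* if $S$ is. It is *labeled* if every branch $x$ carries a label $\ell(x)$ with the same action, and $\mathrm{val}(\pi)=\langle\ell(\pi)\rangle$.

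The family $S^0$ is read as a disjunction of conjunctions. Modes are alternatives, and the branches of a move are simultaneous obligations. We impose no consistency condition and never prune.

An acceptance automaton of [7, §9.2], with finitely many transitions at each state, becomes a labeled automaton as follows. Transitions become branches, and initial states become singleton initial sets. Each admissible set of transitions becomes a mode whose may and must moves are the corresponding singletons. Disjunctive modal transition systems and $\nu$-calculus expressions enter through the translations in [7].

For a model $I$, the labeled automaton $\chi_\Gamma I$ has states $(i,\gamma)$ and the single initial set $\{(i^0,\gamma_0)\}$. Each state has one mode. A transition $i\xrightarrow{k}i'$ contributes a singleton may move to $(i',\mathrm{fw}\,\gamma)$ and a singleton must move to $(i',\mathrm{bw}\,\gamma)$, each if defined. They use separate branches, both labeled $k$.

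### 3.1 Refinement distance

Let $Q$ be a relation between branches which relates only branches with equal actions. We lift it to moves, modes and sets of modes:

- $(a,X)\sqsubseteq_Q(b,Y)$ if $a=b$ and every $y\in Y$ has some $x\in X$ with $xQy$.
- $M\sqsubseteq_Q N$ if every $m\in M^{\rm may}$ has some $n\in N^{\rm may}$ with $m\sqsubseteq_Q n$, and every $n\in N^{\rm must}$ has some $m\in M^{\rm must}$ with $m\sqsubseteq_Q n$.
- $\mathcal M\sqsubseteq_Q\mathcal N$ if every $M\in\mathcal M$ has some $N\in\mathcal N$ with $M\sqsubseteq_Q N$.

At each level the lifting is monotone in $Q$, and reflexive when $Q$ is the identity. Also, $\sqsubseteq_Q$ followed by $\sqsubseteq_{Q'}$ implies $\sqsubseteq_{Q;Q'}$, where $Q;Q'$ is relational composition. All three facts follow by composing witnesses.

**Definition 5.** A *refinement* from $s$ to $t$ is a prefix-closed set $R$ of pairs of finite runs from $s$ and $t$ with equal action words. It must contain the empty pair, and whenever $(\pi,\rho)\in R$ ends in $(s',t')$,

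$$\mathrm{Tran}(s')\sqsubseteq_Q\mathrm{Tran}(t')\quad\text{for }Q=\{(x,y)\mid(\pi x,\rho y)\in R\}.$$

Its *cost* $\|R\|$ is the supremum of $\delta(\mathrm{val}\,\pi,\mathrm{val}\,\rho)$ over all finite or infinite pairs whose finite prefixes lie in $R$. Put $D(s,t)=\inf_R\|R\|$, and

$$D(\mathcal S,\mathcal T)=\max_{X\in S^0}\ \min_{Y\in T^0}\ \max_{t\in Y}\ \min_{s\in X}D(s,t).$$

In the corresponding *refinement game*, a round at $(s,t)$ has three stages.

1. Player 1 picks $M\in\mathrm{Tran}(s)$, and Player 2 picks $N\in\mathrm{Tran}(t)$.
2. Player 1 picks a may move of $M$ or a must move of $N$. Player 2 picks a move of the same kind and action from the other mode.
3. Player 1 picks a branch of the move from $N$, and Player 2 a branch of the move from $M$.

The payoff is $\delta(\mathrm{val}\,\pi,\mathrm{val}\,\rho)$ for the two runs built.

**Proposition 6.** *$D$ is a hemimetric, on states and on automata, and $D(s,t)$ is the value of the refinement game.*

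*Proof.* The diagonal is a refinement of cost $0$. Let $R$ and $R'$ be refinements from $s$ to $t$ and from $t$ to $u$. Then $R;R'$ is a refinement, because liftings compose.

Consider a pair whose finite prefixes lie in $R;R'$. The middle runs that witness these prefixes form a finitely branching tree. By König's lemma, one run from $t$ witnesses them all. The triangle inequality for $\delta$ now gives $\|R;R'\|\le\|R\|+\|R'\|$. For automata, compose the choices that attain the two minima in Definition 5.

Given a refinement $R$, Player 2 can keep the pair of runs in $R$, and pays at most $\|R\|$. Conversely, take a strategy under which Player 2 is never stuck. The finite pairs of runs it produces form a refinement $R$. Each pair in $R$ is the outcome of a play, because Player 1 may stop. Each infinite pair with all prefixes in $R$ is also an outcome, by König's lemma. Hence the supremum of the payoffs is $\|R\|$. ∎

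### 3.2 Comparison with the earlier distances

Let $L$ be a complete lattice, and let $F:K\times K\times L\to L$ be monotone in its last argument. For labeled automata, consider the equations

$$h(s,t)=\sup_{M\in\mathrm{Tran}(s)}\ \inf_{N\in\mathrm{Tran}(t)}\ \max\Big(\sup_{m\in M^{\rm may}}\inf_{n\in N^{\rm may}}\Phi(m,n),\ \sup_{n\in N^{\rm must}}\inf_{m\in M^{\rm must}}\Phi(m,n)\Big),\tag{1}$$

where $\max$ is the join of $L$. Here $\Phi((a,X),(b,Y))$ is $\top$ if $a\ne b$, and otherwise is

$$\sup_{y\in Y}\ \inf_{x\in X}F\big(\ell(x),\ell(y),h(\mathrm{tgt}\,x,\mathrm{tgt}\,y)\big).$$

Write $h^*$ for the least solution. For acceptance automata these are the equations of [7, §9.4.2]. For the automata $\chi_\Gamma I$ they are the branching equations of [7, §5.6.1].

**Proposition 7.** *For all models, $D(\chi_\Gamma I,\chi_\Gamma J)=d_\Gamma(I,J)$. For the point-wise and discounted distances, $D=h^*$ on the states of labeled automata, where $L=[0,\infty]$ and $F(k,l,\alpha)$ is $\max(d_0(k,l),\alpha)$ or $d_0(k,l)+\lambda\alpha$, respectively.*

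*Proof.* In the game between $\chi_\Gamma I$ and $\chi_\Gamma J$, both sides always have the same control state. By Lemma 3(1), which does not use $\otimes$, this game is the $\Gamma$-game.

For the second claim, the $n$-th iterate of (1) from $0$ is the value of the game cut off after $n$ rounds, so it is at most $D$. All choices in (1) are finite and $F$ commutes with increasing limits. The iterates therefore converge to $h^*$, and $h^*\le D$.

Conversely, by choosing minimizers in (1), Player 2 keeps the cost of every finite play at most $h^*(s,t)$. For these two distances, an infinite play costs the supremum of the costs of its prefixes. ∎

## 4 Specification Theory

We now define the four operations. None of them depends on $\Gamma$.

### 4.1 Disjunction and conjunction

Both $\mathcal S\vee\mathcal T$ and $\mathcal S\wedge\mathcal T$ are the disjoint union of the two automata. Their families of initial sets are $S^0\cup T^0$ and $\{X\cup Y\mid X\in S^0,Y\in T^0\}$, respectively. The automata $\bot$ and $\top$ have no states, and have initial families $\emptyset$ and $\{\emptyset\}$.

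**Lemma 8.** *Laws (E2) and (E3) hold.*

*Proof.* Put $c(X,Y)=\max_{t\in Y}\min_{s\in X}D(s,t)$. Then $c(X,Y\cup Z)=\max(c(X,Y),c(X,Z))$. In a conjunction, $Y$ and $Z$ are minimized independently, which gives its law. The other equations follow directly from Definition 5, using that $\chi_\Gamma I$ has one initial set. The two sides of the distributive law have the same initial sets, up to copies of states, and copies are at distance $0$. ∎

### 4.2 Structural composition

The automaton $\mathcal S\|\mathcal T$ has states $s\|t$ for $s\in S$ and $t\in T$. Its initial sets are the products $X\times Y$ of initial sets. Its branches are the pairs $(x,y)$ whose actions synchronize, with the product action and the pair of targets.

For moves, put $(a,X)\otimes(b,Y)=(a\otimes b,X\times Y)$ when $a\otimes b$ is defined. The may moves of $M\otimes N$ are the defined products of may moves, and its must moves are the defined products of must moves. Finally,

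$$\mathrm{Tran}(s\|t)=\{M\otimes N\mid M\in\mathrm{Tran}(s),\ N\in\mathrm{Tran}(t)\},\qquad \mathrm{val}(\pi,\rho)=\mathrm{val}\,\pi\otimes\mathrm{val}\,\rho.$$

On acceptance automata this is the composition of [7]. Related moves have equal actions, so they synchronize with the same moves. Hence

$$N\sqsubseteq_Q N'\quad\text{implies}\quad M\otimes N\sqsubseteq_{\mathrm{id}\times Q}M\otimes N'.\tag{2}$$

**Lemma 9.** *Composition is commutative and associative up to $\equiv$, and $\chi_\Gamma(I\|J)\equiv\chi_\Gamma I\|\chi_\Gamma J$.*

*Proof.* Swapping and rebracketing preserve branches, modes and initial sets. They preserve valuations by Lemma 3(3).

The moves of $\chi_\Gamma I\|\chi_\Gamma J$ pair may branches with may branches and must branches with must branches. Along these moves both factors have the same control state. Relate each such run to the corresponding run of $\chi_\Gamma(I\|J)$. This gives refinements in both directions, of cost $0$ by Lemma 3(3). ∎

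### 4.3 Quotient

The automaton $\mathcal U/\mathcal S$ has states $u/s$ for $u\in U$ and $s\in S$. A branch leaving $u/s$ is a triple $(z,x,b)$, where $z$ leaves $u$, $x$ leaves $s$, $b\in A$, and $\mathrm{act}\,x\otimes b=\mathrm{act}\,z$. It has action $b$ and target $\mathrm{tgt}\,z/\mathrm{tgt}\,x$. A run is therefore a triple $(\zeta,\pi,w)$, and we value it by the predicate $\mathrm{val}\,\zeta/\mathrm{val}\,\pi$ over $w$.

Let $\mathrm{ev}$ relate each pair $(x,(z,x,b))$ to $z$. Among all modes over the branches leaving $u/s$, put

$$\mathrm{Tran}(u/s)=\{N\mid \forall M\in\mathrm{Tran}(s)\ \exists M''\in\mathrm{Tran}(u):\ M\otimes N\sqsubseteq_{\rm ev}M''\}.$$

A set $W\subseteq(\bigcup U^0)\times(\bigcup S^0)$ is initial if

$$\forall X\in S^0\ \exists Z\in U^0\ \forall u\in Z\ \exists s\in X:\ u/s\in W.$$

A move of the quotient thus lists the obligations that a component takes on. Each obligation stays a separate branch, with its own cost.

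Let $Q$ be an action-preserving relation from the branches of $s\|t$ to those of $u$. Define

$$Q^\sharp=\{(y,(z,x,\mathrm{act}\,y))\mid (x,y)\,Q\,z\}.$$

**Lemma 10.** *$\mathrm{Tran}(s\|t)\sqsubseteq_Q\mathrm{Tran}(u)$ if and only if $\mathrm{Tran}(t)\sqsubseteq_{Q^\sharp}\mathrm{Tran}(u/s)$.*

*Proof.* Assume the right-hand side, and let $M\in\mathrm{Tran}(s)$ and $M'\in\mathrm{Tran}(t)$. Choose $N\in\mathrm{Tran}(u/s)$ with $M'\sqsubseteq_{Q^\sharp}N$. By (2) and the definition of the quotient, some $M''\in\mathrm{Tran}(u)$ satisfies

$$M\otimes M'\sqsubseteq_{\mathrm{id}\times Q^\sharp}M\otimes N\sqsubseteq_{\rm ev}M''.$$

Since $(\mathrm{id}\times Q^\sharp);\mathrm{ev}\subseteq Q$, we get $M\otimes M'\sqsubseteq_Q M''$.

Now assume the left-hand side, and let $M'\in\mathrm{Tran}(t)$. For a move $m=(b,Y)$, put $m^\sharp=(b,Q^\sharp[Y])$, where $Q^\sharp[Y]$ is the image of $Y$. Let $N$ arise from $M'$ by replacing each move $m$ with $m^\sharp$. Since $m\sqsubseteq_{Q^\sharp}m^\sharp$, we have $M'\sqsubseteq_{Q^\sharp}N$. It remains to show that $N\in\mathrm{Tran}(u/s)$.

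Let $M\in\mathrm{Tran}(s)$, and choose $M''\in\mathrm{Tran}(u)$ with $M\otimes M'\sqsubseteq_Q M''$. Suppose that $(a,X)\otimes m\sqsubseteq_Q(c,Z)$, with $m=(b,Y)$. Every $z\in Z$ then has $x\in X$ and $y\in Y$ with $(x,y)\,Q\,z$. So $(z,x,b)\in Q^\sharp[Y]$, and hence

$$(a,X)\otimes m^\sharp\sqsubseteq_{\rm ev}(c,Z).$$

The moves $m$ and $m^\sharp$ synchronize with the same moves. Both the may and the must condition therefore transfer, and $M\otimes N\sqsubseteq_{\rm ev}M''$. ∎

**Theorem 11.** *For all automata, $D(\mathcal S\|\mathcal T,\mathcal U)=D(\mathcal T,\mathcal U/\mathcal S)$.*

*Proof.* Fix states $s,t,u$. The map

$$((\pi,\rho),\zeta)\longmapsto(\rho,(\zeta,\pi,\mathrm{act}\,\rho))$$

is a bijection from pairs of runs from $s\|t$ and $u$ to pairs of runs from $t$ and $u/s$, where the runs in a pair have equal action words. It respects prefixes and turns each one-step relation $Q$ into $Q^\sharp$. By Lemma 10 it induces a bijection between refinements, and by Lemma 3(2) it preserves their costs. Thus $D(s\|t,u)=D(t,u/s)$.

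Let $\varepsilon<\infty$. For $Y\in T^0$, put

$$W_Y=\{u/s\in(\textstyle\bigcup U^0)\times(\bigcup S^0)\mid D(t,u/s)\le\varepsilon\text{ for some }t\in Y\}.$$

By the equation for states, $D(\mathcal S\|\mathcal T,\mathcal U)\le\varepsilon$ says exactly that every $W_Y$ is initial. The inequality $D(\mathcal T,\mathcal U/\mathcal S)\le\varepsilon$ says that every $W_Y$ contains an initial set. These are equivalent, since the initial sets of the quotient are closed upwards. ∎

Collecting the results, we obtain our main theorem.

**Theorem 12.** *Let $d$ be any trace distance, $\Gamma$ any discipline, and $\otimes$ any synchronization. An exact specification theory for $d_\Gamma$ exists if and only if $\otimes$ is nonexpansive. In that case, alternating acceptance automata with $\chi_\Gamma$ form one, and the finite automata are closed under $\vee$, $\wedge$, $\|$ and $/$.*

*Proof.* Necessity is Lemma 2. Sufficiency follows from Propositions 6 and 7, Lemmas 8 and 9, and Theorem 11. Every operation takes a disjoint union or a product of state sets. ∎

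Automata built from finite labeled ones have finite descriptions. Each state comes with a term in $\otimes$ and $/$, and each branch with a tuple of labels and actions. A run is valued by evaluating that term.

To bound their size, count states plus branches. A term with $m$ operands, each of size at most $n\ge2$, has size $n'\le(|A|n)^m$. Each of its states has at most $4^{|A|2^{n'}}$ modes. Nested quotients therefore cause no tower of exponentials, whereas each quotient in [7] takes a power set of states.

## 5 Recursive Characterizations

The preceding sections use no recursion for $d$. We now show that a suitable recursion always exists.

As in [7, §5.6.1], a *recursive characterization* of $d$ consists of $L$ and $F$ as in Section 3.2, a monotone map $g:L\to[0,\infty]$, and an $L$-valued map $f$ on pairs of traces. One requires that

$$d=g\circ f,\qquad f(k\sigma,l\tau)=F(k,l,f(\sigma,\tau)),$$

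and that $f$ is $\bot$ if both traces are empty and $\top$ if exactly one is. Call the characterization *faithful* for a game if $g\circ h^*$ is the value of that game.

Faithfulness is asserted in [7] for all characterizations on finitely branching systems, but the choice matters. For the limit-average distance with one action and finite $d_0$, one may take $L=[0,\infty]$, $g=\mathrm{id}$, $f=d$ and $F(k,l,\alpha)=\alpha$. Then $h^*=0$ on all systems without deadlocks.

Call $d$ *finitary* if the distance between two infinite traces is always the supremum of the distances between their prefixes of equal length.

**Theorem 13.** *There are $L$, $F$ and $f$, depending only on $K$, with the following properties.*

1. *Every trace distance $d$ has a map $g$ making $(L,F,f,g)$ a recursive characterization that is faithful for all refinement games between labeled automata. In particular, it is faithful for all $\Gamma$-games between finitely branching systems.*
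2. *If $d$ is finitary, this characterization is also faithful without finite branching.*

*If $d$ is not finitary, then no recursive characterization of $d$ is faithful for all simulation games between arbitrary transition systems.*

*Proof.* We identify a pair of traces of equal length with a word over $K\times K$. Let $\mathcal C$ be the set of nonempty prefix-closed subsets of $(K\times K)^*$, and let $L=2^{\mathcal C}$, ordered by inclusion. Write $(k,l)^{-1}C=\{v\mid(k,l)v\in C\}$, and put

$$F(k,l,\alpha)=\{C\mid (k,l)\notin C\ \text{ or }\ (k,l)^{-1}C\in\alpha\}.$$

For traces of equal length, let $f(\sigma,\tau)$ consist of those $C$ that omit some finite prefix of $(\sigma,\tau)$. For unequal lengths, let $f(\sigma,\tau)=\mathcal C$. These satisfy the recursion.

Let $\|C\|$ be the supremum of $d$ over all finite or infinite words whose finite prefixes lie in $C$. Put $g(\alpha)=\inf_{C\notin\alpha}\|C\|$. This map is monotone. Taking for $C$ the set of finite prefixes of $(\sigma,\tau)$ shows that $g\circ f=d$.

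Now take complements in (1). The triples $(s,t,C)$ with $C\notin h^*(s,t)$ form the greatest set with the following property. From each of its triples, Player 2 can play a round without being stuck so that, if the round ends at $(s',t')$ with labels $(k,l)$, then $(k,l)\in C$ and $(s',t',(k,l)^{-1}C)$ is again in the set.

Hence $C\notin h^*(s,t)$ iff Player 2 has a strategy that is never stuck and keeps all finite label words in $C$. Such a strategy pays at most $\|C\|$.

Conversely, take a strategy that is never stuck, and let $C$ be the set of finite label words it produces. We claim that the supremum of its payoffs is $\|C\|$. Under finite branching, König's lemma shows that every infinite word with all prefixes in $C$ is produced by a play. If $d$ is finitary, $\|C\|$ is already the supremum over the finite words of $C$. This proves (1) and (2).

For the last claim, let $(L,F,f,g)$ be any characterization that is faithful for all simulation games. Fix infinite traces $\sigma,\tau$ with the same action word, and an infinite cardinal $\kappa>|L^{\mathbb N}|$. Consider the transitions

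$$t_n\xrightarrow{\tau_n}t_{n+1},\qquad s_n\xrightarrow{\sigma_n}s_{n+1},\qquad s_{n,\xi}\xrightarrow{\sigma_n}s_{n+1,\eta}\quad(\eta<\xi<\kappa).$$

Put $H_\xi(n)=h^*(s_{n,\xi},t_n)$. Then

$$H_\xi(n)=\sup_{\eta<\xi}F(\sigma_n,\tau_n,H_\eta(n+1)),$$

so $H_\xi$ increases with $\xi$. By the choice of $\kappa$, we have $H_\xi=H_{\xi+1}$ for some $\xi$. For this $\xi$, monotonicity gives $H_\xi(n)=F(\sigma_n,\tau_n,H_\xi(n+1))$ for all $n$.

The values $h^*(s_n,t_n)$ form the least solution of these same equations. Hence $h^*(s_0,t_0)\le H_\xi(0)$. Applying $g$ shows that $d(\sigma,\tau)$ is at most the simulation distance from $s_{0,\xi}$ to $t_0$. All paths from $s_{0,\xi}$ are finite, so that distance is at most the supremum over the prefixes of $(\sigma,\tau)$. Thus $d$ is finitary. ∎

## 6 Computing Refinement Distances

For the usual distances, predicates on whole runs can be replaced by labels on branches.

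Say that $K$ *has label quotients* if the following holds. For all labels $k,k''$ and each action $b$ with $\mathrm{act}\,k\otimes b=\mathrm{act}\,k''$, there is a label $k''/k$ with action $b$. Moreover, the letterwise extension satisfies $d(\tau\otimes\sigma,\upsilon)=d(\sigma,\upsilon/\tau)$, where $\upsilon/\tau$ is taken over the action word of $\sigma$.

**Lemma 14.** *If $K$ has label quotients, then labeled automata are closed under all four operations, and so form an exact theory.*

*Proof.* For composition, use Lemma 3(3). For quotient, we have

$$(\langle\upsilon\rangle/\langle\tau\rangle)(\sigma)=d(\tau\otimes\sigma,\upsilon).$$

Indeed, testing the definition of $/$ at $\tau$ gives "$\ge$", and nonexpansiveness with the triangle inequality gives "$\le$". Hence $\langle\upsilon\rangle/\langle\tau\rangle=\langle\upsilon/\tau\rangle$. ∎

**Example 15.** Let $K=A\times G$ for an abelian group $G$, with synchronization adding weights. Suppose that the distance between traces with equal action words depends only on the difference of their weight sequences. Then subtraction is a label quotient. This covers integer weights with any local distance based on $|x-y|$, and also the maximum-lead distance.

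It covers bounded integer intervals as well. Take $G=\mathbb Z^2$ and

$$d_0([l,r],[l',r'])=\max(l'-l,\ r-r',\ 0).$$

This admits improper intervals in the sense of Kaucher [14]. The missing quotient from the introduction is $[0,0]/[0,1]=[0,-1]$. No weight lies in this interval, but every weight has a finite distance to it.

**Theorem 16.** *Let $K\subseteq A\times\mathbb Z^n$. Suppose that $K$, $\otimes$ and $d_0:K\times K\to\mathbb N\cup\{\infty\}$ are Presburger-definable, and that $\otimes$ is nonexpansive for $d_0$. Let $d$ be a local distance, with $\lambda$ rational. For every $\Gamma$, there is an exact theory containing the acceptance automata over $K$ with the following property. On specifications generated from finite models and finite acceptance automata, all operations are effective and $D$ is computable.*

The hypotheses hold, for instance, for integer intervals, bounded or not, synchronized by addition or by maximum as in [7, §9.1].

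*Proof.* Apply Lemma 3 to single labels, with $d_0$ in place of $d$. Let $\hat K$ be the resulting set of predicates, with label distance $\delta$ and product $\otimes$. Let $\hat d$ be the same kind of local distance as $d$, built from $\delta$.

The map $k\mapsto\langle k\rangle$ preserves distances and products. The product on $\hat K$ is nonexpansive, by Lemma 3(2) and the first computation in Lemma 2. Applied term by term, Lemma 3(2) also shows that $\hat K$ has label quotients. By Lemma 14, labeled automata over $\hat K$ form an exact theory. Relabeling by $k\mapsto\langle k\rangle$ makes it an exact theory for models over $K$.

Every label generated from $K$ by $\otimes$ and $/$ is a Presburger-definable function into $\mathbb N\cup\{\infty\}$, and its defining formula can be computed. Since Presburger arithmetic is decidable, $\delta$ is computable on these labels. Modes and initial sets are found by finite enumeration.

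It remains to solve a finite refinement game whose rounds have weights in $\mathbb N\cup\{\infty\}$. For the point-wise and discounted distances, Proposition 7 expresses $D$ as the least solution of a finite system of equations. With a flag for $\infty$, this solution is definable in linear real arithmetic, and hence computable.

For the limit-average distance, first remove the positions from which Player 1 can force an infinite weight or leave Player 2 stuck. These have value $\infty$. Represent stopping by a sink of weight $0$. Each round has six choices, so after scaling we have a finite mean-payoff game. Its value is rational and computable [6, 22]. ∎

## 7 Limitations

We show that it was necessary to leave the class of acceptance automata, and that completeness cannot be added. Throughout this section the discipline is bisimulation, and we write $I$ for $\chi I$.

### 7.1 Acceptance automata do not suffice

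Take one action, nonempty integer intervals synchronized by addition, and the point-wise or discounted distance. Let $\mathcal S$ and $\mathcal U$ each consist of one required transition to a deadlock, labeled $[0,1]$ and $[0,0]$, respectively. A similar pair appears in [7, §6.5].

**Proposition 17.** *No acceptance automaton $\mathcal Q$ satisfies $D(\mathcal T,\mathcal Q)=D(\mathcal S\|\mathcal T,\mathcal U)$ for all acceptance automata $\mathcal T$.*

*Proof.* For $\mathcal T=\mathcal U$, the right-hand side is $1$. So some initial state of $\mathcal Q$ admits a nonempty set $M$ of transitions whose targets all admit the empty set of transitions.

Let $\mathcal T$ require exactly the labels of $M$, each leading to a deadlock. Then $D(\mathcal T,\mathcal Q)=0$. But every label in $\mathcal S\|\mathcal T$ contains at least two integers, so $D(\mathcal S\|\mathcal T,\mathcal U)\ge1$. ∎

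Exact conjunction has a price. Conjoin the requirements $[0,1]$ and $[3,4]$. By (E2), a transition of weight $2$ is at distance $1$ from the result, although no model is at distance $0$. So the bound of [7, §9.4.3], by which finite distance guarantees a nearby implementation, cannot extend to all specifications of an exact theory. What remains is the soundness inequality

$$D(I,\mathcal T)\le D(I,\mathcal S)+D(\mathcal S,\mathcal T).$$

### 7.2 Completeness is undecidable

Call a theory *complete* if $D(\mathcal S,\mathcal T)=0$ whenever $D(I,\mathcal T)\le D(I,\mathcal S)$ for all models $I$. Say that it *contains the finite acceptance automata* if each of them is represented by a specification with the same distances $D(I,\cdot)$ as in Section 3.

If finite descriptions are not required, such exact theories exist for every nonexpansive $\otimes$. One applies the construction of Section 2.3 to models instead of traces, with minimum and maximum as $\vee$ and $\wedge$. We show that no such theory is computable.

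We begin with systems that have a single label. A transition set is then just a set of targets. A model *satisfies* an acceptance automaton if some relation between their states contains an initial pair and has the following property. For each related pair $(i,s)$ there is $M\in\mathrm{Tran}(s)$ such that each successor of $i$ is related to a member of $M$, and each member of $M$ to a successor of $i$.

**Lemma 18.** *There are finite single-label acceptance automata $\mathcal S$ and $\mathcal T$ for which the following is undecidable. Given a third such automaton $\mathcal U$, are there models $I$ satisfying $\mathcal S$ and $J$ satisfying $\mathcal T$ such that $I\|J$ does not satisfy $\mathcal U$?*

*Proof.* **The source problem.** Let $\mathit{Init}$ and $\mathit{Bad}$ be regular sets of binary words. Let $\mathit{Step}$ be a length-preserving relation recognized by a finite automaton that reads both words in parallel. Call $N$ *safe* if no word of length $N$ in $\mathit{Bad}$ is reachable from $\mathit{Init}$ by $\mathit{Step}$.

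The existence of a safe $N$ is undecidable. Given a deterministic Turing machine with a one-way infinite tape, encode each cell and its possible head state by a block of fixed length. Let $\mathit{Step}$ perform one step within the given cells. Let $\mathit{Init}$ contain the blank initial configurations, and $\mathit{Bad}$ those with the head on the last cell. Add to both sets all words whose length is not a positive multiple of the block length. A safe $N$ exists iff the machine visits finitely many cells, and halting reduces to this property.

**Flags.** Call a state *live* if it has a successor. The *flag* of a live state is $1$ if it has a successor that is not live, and $0$ otherwise. In $I\|J$, the infinite paths are the pairs of infinite paths. The flag of a pair of live states is the maximum of their flags.

**The automata $\mathcal S$ and $\mathcal T$.** Fix a bijection $c$ from the *marks* $\{0,1,+,-\}$ to $\{0,1\}^2$. The automaton $\mathcal S$ has a state $z$ with $\mathrm{Tran}(z)=\{\emptyset\}$, and states $(m,j)$ for each mark $m$ and $0\le j\le3$. It starts in $(0,0)$.

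For $j<3$, the state $(m,j)$ has the single transition set $\{(m,j+1)\}$. The state $(m,3)$ has the three sets

$$\{(0,0),(1,0)\},\qquad\{(+,0)\},\qquad\{(-,0)\}.$$

We add $z$ to each set of $(m,j)$ when bit $j$ of $c(m)00$ is $1$, counting from $0$. The automaton $\mathcal T$ is defined in the same way, with $00c(m)$.

Let $I$ satisfy $\mathcal S$. Only states that are not live are related to $z$, and only live states to any $(m,j)$. So $I$ has an infinite path, and every path through live states extends to one. The flags along an infinite path spell $c(m_0)00\,c(m_1)00\cdots$ for a *mark sequence* with $m_0=0$. The transition sets of $(m,3)$ give:

> (B) If $v$ is nonempty and one of $v0$, $v1$ begins a mark sequence of $I$, then both do.

The same holds for $J$ satisfying $\mathcal T$. An infinite path of $I\|J$ spells $c(m_0)c(m_0')c(m_1)c(m_1')\cdots$, and so displays both mark sequences.

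**The automaton $\mathcal U$.** Call a finite flag word *good* if it displays a pair $(0xe,\,0ye')$, where $x,y$ are binary words of equal length, $e,e'\in\{+,-\}$, and:

- $x\in\mathit{Init}$ implies $e=+$, and $x\in\mathit{Bad}$ implies $e=-$;
- $(x,y)\in\mathit{Step}$ and $e=+$ imply $e'=+$;
- $x=y$ and $e'=+$ imply $e=+$.

The good words are recognized by a complete deterministic finite automaton. The states of $\mathcal U$ are its states, with the same initial state, together with $z$, $\mathit{any}$ and $\mathit{live}$. Put

$$\mathrm{Tran}(z)=\{\emptyset\},\qquad \mathrm{Tran}(\mathit{any})=\{\emptyset,\{\mathit{any}\}\},\qquad \mathrm{Tran}(\mathit{live})=\{\{\mathit{any}\}\}.$$

Accepting states have no transition sets. Every other state $p$ of the word automaton has the two sets $\{p\cdot0,\mathit{live}\}$ and $\{p\cdot1,\mathit{live},z\}$.

A model satisfies $\mathcal U$ iff it has an infinite path with no good flag prefix. Indeed, the first of these sets forces flag $0$ and the second forces flag $1$, so following the states $p$ produces such a path. Conversely, relate the states of such a path to the run of the word automaton. Also relate all live states to $\mathit{live}$, all other states to $z$, and every state to $\mathit{any}$.

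**Correctness.** Suppose that $N$ is safe, and let $Z$ be the set of reachable words of length $N$. Take finite models $I$ and $J$ whose mark sequences are $0xe_x^\omega$ for $x\in\{0,1\}^N$, where $e_x=+$ iff $x\in Z$. Each can be chosen as a tree with a loop at the end of each branch, and they satisfy $\mathcal S$ and $\mathcal T$. Every infinite path of their product has a good prefix, so the product does not satisfy $\mathcal U$.

Conversely, suppose that $I$ satisfies $\mathcal S$, $J$ satisfies $\mathcal T$, and every infinite path of $I\|J$ has a good prefix. Any path of $I$ can be paired with any path of $J$. So the first sign occurs at the same position $N+1$ in all their mark sequences. By (B), every $0x$ with $x\in\{0,1\}^N$ begins a mark sequence in both models.

Let $Z$ be the set of those $x$ for which every mark sequence of $I$ beginning with $0x$ continues with $+$. The first condition on good words shows that $Z$ contains the words of length $N$ in $\mathit{Init}$ and avoids $\mathit{Bad}$. Let $x\in Z$ and $(x,y)\in\mathit{Step}$. By the second condition, $J$ has a mark sequence beginning with $0y+$. By the third, $y\in Z$. Thus $Z$ is closed under $\mathit{Step}$, and $N$ is safe. ∎

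**Theorem 19.** *Let $d$ be any trace distance, and suppose that some product $k\otimes l$ is defined. Consider any complete exact theory for bisimulation distance that contains the finite acceptance automata. Given three such automata $\mathcal S,\mathcal T,\mathcal U$, it is undecidable whether $D(\mathcal S\|\mathcal T,\mathcal U)$ is $0$ or $\infty$, even under the promise that it is one of the two.*

*Proof.* Label the automata of Lemma 18 by $k$, $l$ and $k\otimes l$, respectively. A model that uses only the label of one of these automata is at distance $0$ from it if it satisfies it, and at distance $\infty$ otherwise.

For an arbitrary model $I$, let $I^\circ$ be $I$ with every label replaced by $k$. Suppose that $D(I,\mathcal S)<\infty$. The end states of any refinement from $I$ to $\mathcal S$ show that $I^\circ$ satisfies $\mathcal S$. Such a refinement also matches each finite or infinite path of $I$ with a run labeled $kk\cdots$. The copying strategy between $I$ and $I^\circ$ therefore gives

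$$D(I,I^\circ)\le D(I,\mathcal S).$$

The same holds for $J$ and $\mathcal T$, with $J^\circ$ labeled by $l$.

Suppose that the question in Lemma 18 has a positive answer, witnessed by $I$ and $J$. By (E1) and Lemma 2, $D(I\|J,\mathcal S\|\mathcal T)=0$. Since $D(I\|J,\mathcal U)=\infty$, the triangle inequality gives $D(\mathcal S\|\mathcal T,\mathcal U)=\infty$.

Suppose that the answer is negative. Fix $I$ with $D(I,\mathcal S)<\infty$. For every $J$ with $D(J,\mathcal T)<\infty$,

$$D(J,\mathcal U/I^\circ)\le D(J,J^\circ)+D(I^\circ\|J^\circ,\mathcal U)\le D(J,\mathcal T).$$

Completeness gives $D(\mathcal T,\mathcal U/I^\circ)=0$. By (E4), $D(I^\circ,\mathcal U/\mathcal T)=0$, and hence

$$D(I,\mathcal U/\mathcal T)\le D(I,I^\circ)\le D(I,\mathcal S).$$

This holds for every $I$ with $D(I,\mathcal S)<\infty$. A second use of completeness gives $D(\mathcal S,\mathcal U/\mathcal T)=0$, that is, $D(\mathcal S\|\mathcal T,\mathcal U)=0$. ∎

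## 8 Conclusion

The laws of a Boolean specification theory can all be kept as equations between distances. This holds for every trace distance and every branching distance, under a condition on synchronization that cannot be weakened. The loss of robustness found in [7] thus belongs to the formalisms studied there, and alternation removes it without giving up finite state spaces. For the standard local distances, the resulting theory is effective. For bisimulation, Theorem 19 shows that an effective exact extension of acceptance automata must remain incomplete.

We have not treated the linear half of the spectrum, infinite action sets, or silent transitions. We also do not know the precise complexity of the refinement distance between specifications given as terms.
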